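\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\H}{\mathbb H}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\mathbf e}
\newcommand{\bs}{\backslash}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[A converse theorem for the Ikeda lift]{The Dirichlet series of Kohnen and Skoruppa and a converse theorem for the Ikeda lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a Siegel cusp form of level one, degree $n\ge2$ and weight $k\ge n+2$. We prove that the Dirichlet series formed from the Petersson norms of its Fourier--Jacobi coefficients has an Euler product only if $F$ is an Ikeda lift. For a Hecke eigenform, an Euler factor at a single prime already forces this conclusion. Moreover, the series is not a finite linear combination of Euler products unless $F$ lies in the span of the lifts. In degree two this answers, for the convolution of a form with itself and in every weight, a question left open by Kohnen and Skoruppa. The proof computes the only possible Euler factor from the zonal spherical function and shows that its zeros are incompatible with the analytic properties of the series.
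\end{abstract}
\maketitle

\section*{Introduction}
The Rankin--Selberg convolution of an elliptic Hecke eigenform with itself has a functional equation and an Euler product. For Siegel modular forms of higher degree, convolutions with a functional equation are still easy to construct, but it is often unclear whether they are $L$-functions. In this paper we decide this question for the series introduced by Kohnen and Skoruppa~\cite{ks}.

Fix $n\ge2$, and let $S_k$ be the space of Siegel cusp forms of weight $k$ for $Sp(2n,\Z)$. If $F\in S_k$ has Fourier--Jacobi coefficients $\phi_1,\phi_2,\dots$, we put
$$c_F(m)=m^{1-k}\|\phi_m\|^2,\qquad D(s,F)=\sum_{m\ge1}c_F(m)m^{-s}.$$
This series has a meromorphic continuation and a functional equation, by~\cite{ks} for $n=2$ and by Yamazaki~\cite{yam} and Krieg~\cite{krieg} in general. For $n=2$ the functional equation is that of the spinor zeta function of a form of even weight.

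There is one family of forms for which $D(s,F)$ has been identified. Let $n$ and $k\ge n+2$ be even, and let $f$ be a normalized eigenform of weight $2k-n$ for $SL(2,\Z)$. Ikeda~\cite{ikeda} attaches to $f$ an eigenform in $S_k$, which for $n=2$ is the Saito--Kurokawa lift. We call any non-zero multiple $F$ of it an \emph{Ikeda lift}. For such $F$,
\begin{equation}\tag{$*$}\label{e:kk}
\zeta(2s+2n-2)D(s,F)=\|\phi_1\|^2\,\zeta(s)\,\zeta(s+n-1)\,L(s+k-1,f).
\end{equation}
This is due to Kohnen and Skoruppa for $n=2$, and to Katsurada and Kawamura~\cite{kk} for general $n$. It was left open in~\cite{ks} whether the series attached to the remaining eigenforms can also be expressed through spinor zeta functions.

We show that nothing of this kind is possible, even if the word ``Euler product'' is given its widest meaning. By an \emph{Euler product} we mean a formal series $\sum g(m)m^{-s}$ with $g$ multiplicative and $g(1)=1$. No assumption is made about convergence or about the shape of the local factors. We say that $D(s,F)$ \emph{has an Euler factor at $p$} if there are functions $a$ and $c'$ with $c_F(p^jm)=a(j)c'(m)$ for all $j\ge0$ and all $m$ prime to $p$.

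\medskip\noindent
\textbf{Theorem A.} \emph{Let $k\ge n+2$ and let $F\in S_k$ be a Hecke eigenform. If $D(s,F)$ has an Euler factor at one prime, then $F$ is an Ikeda lift.}
\medskip

In the next result $F$ need not be an eigenform.

\medskip\noindent
\textbf{Theorem B.} \emph{Let $k\ge n+2$ and $0\ne F\in S_k$. If $D(s,F)$ is a complex linear combination of $L$ Euler products, then $F$ is a linear combination of at most $L$ Ikeda lifts. In particular, $D(s,F)$ is a multiple of an Euler product if and only if $F$ is an Ikeda lift.}
\medskip

Thus, if $n$ or $k$ is odd, $D(s,F)$ is never a finite linear combination of Euler products. For $n=2$ the condition on $k$ is automatic, and Theorem~B together with~\cite[Theorem 2]{ks} shows that $D(s,F)$ is such a combination exactly when $F$ lies in the Maass space. Outside that space the Kohnen--Skoruppa series is therefore not a linear combination of spinor zeta functions, or of any other automorphic $L$-functions.

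Although $D(s,F)$ is usually not an $L$-function, it still determines the Hecke eigenvalues of $F$.

\medskip\noindent
\textbf{Theorem C.} \emph{Let $k\ge n+1$. Suppose that $F,\widetilde F\in S_k$ satisfy $c_F(m)=c_{\widetilde F}(m)$ for all large $m$. Then $|\langle F,G\rangle|=|\langle \widetilde F,G\rangle|$ for every eigenform $G\in S_k$. In particular, an eigenform is determined by the norms of its Fourier--Jacobi coefficients, up to a constant of absolute value one.}
\medskip

The closest earlier result is due to Ryan, Skoruppa and Str\"omberg~\cite{rss}. They computed Petersson products of Jacobi forms numerically and proved in this way, for a finite list of forms of degree two, that the series of~\cite{ks} are not linear combinations of the spinor zeta functions of the same weight. We know of no earlier result of this type for infinitely many weights or for $n>2$. Other work on the numbers $\|\phi_m\|$ concerns their non-vanishing in arithmetic progressions~\cite{bbk} and their size; see~\cite{wy} and the references there.

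The proofs have three steps. First, we compute the mean value of $c_F(m)$ over the multiples of an integer $N$. This is done by the Rankin--Selberg method on a congruence subgroup, in the manner of the twisted series of~\cite{kks,bbk}. The answer involves only the zonal spherical functions of $F$, and it dictates what an Euler factor at $p$ would have to be. Secondly, we evaluate this candidate in closed form. Unless the Satake parameters are very degenerate, it has zeros in the half-plane $\Re s\le\frac12-n$. Thirdly, we show that $D(s,F)$ cannot accommodate these zeros. For Theorem~A the functional equation moves them into the region of absolute convergence. For Theorem~B we let the zeros from different primes accumulate, an idea that goes back to Estermann~\cite{est}.

These steps work in every weight and lead to Theorems~\ref{t:one} and~\ref{t:sum}. Arthur's classification~\cite{art}, in the form given by Chenevier and Lannes~\cite{cl}, is used only in Section~\ref{s:global}, to pass from Satake parameters to modular forms.

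\subsection*{Notation}
\begin{itemize}
\item $\Gamma=Sp(2n,\Z)$, $\H_n$ is the Siegel upper half-space, and $e(z)=e^{2\pi iz}$.
\item $F|g$ denotes the action in weight $k$ of $g\in Sp(2n,\R)$.
\item For cusp forms $F,G$ of weight $k$ on a congruence subgroup $\Gamma'$, the Petersson product $\langle F,G\rangle$ is the mean value of $F\overline G\det(\Im Z)^k$ on $\Gamma'\bs\H_n$. It does not depend on $\Gamma'$ and is invariant under $Sp(2n,\Q)$.
\item $\N_Q$ is the set of positive integers prime to $Q$. The letters $\mu$, $\varphi$ and $v_p$ denote the M\"obius function, Euler's function and the $p$-adic valuation.
\item $\Omega=\{s\in\C:\ \Re s<1-n,\ \Im s\ne0\}$.
\end{itemize}

\section{Preliminaries}

\subsection{Fourier--Jacobi coefficients}
We write points of $\H_n$ as $Z=\left(\begin{smallmatrix}\tau&z\\ z^T&\omega\end{smallmatrix}\right)$ with $\tau\in\H_{n-1}$, $z\in\C^{n-1}$ and $\omega\in\H_1$. Put $v=\Im\tau$, $y=\Im z$ and
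$$h=\Im\omega-y^Tv^{-1}y,$$
so that $\det\Im Z=h\det v$. Every $F\in S_k$ has an expansion $F(Z)=\sum_{m\ge1}\phi_m(\tau,z)e(m\omega)$.

Let $\e=(0,\dots,0,1)\in\Z^{2n}$. The stabilizer $\Gamma^J$ of this row vector in $\Gamma$ is the Jacobi modular group, and
$$\|\phi_m\|^2=\int_{\Gamma^J\bs(\H_{n-1}\times\C^{n-1})}|\phi_m(\tau,z)|^2(\det v)^{k-n-1}e^{-4\pi m\,y^Tv^{-1}y},$$
the integral being taken with respect to Lebesgue measure.

Let $u(x)\in Sp(2n,\R)$ be the translation $\omega\mapsto\omega+x$. It lies in the copy of $SL(2)$ that acts on the $n$-th and $2n$-th coordinates. On row vectors it is the transvection $\xi\mapsto\xi+x(\xi,\e)\e$, where $(\ ,\ )$ is the symplectic form. We write $a(q)$ for the element $\mathrm{diag}(q,q^{-1})$ of the same $SL(2)$.

\subsection{Hecke eigenforms}\label{s:hecke}
By an eigenform we mean a non-zero eigenfunction of all the operators $\Gamma g\Gamma$ with $g\in Sp(2n,\Q)$. We fix an orthonormal basis $\B$ of $S_k$ consisting of eigenforms.

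Let $F$ be an eigenform, with Satake parameters $\alpha_1,\dots,\alpha_n$ at $p$. Put
$$P(Y)=P_{F,p}(Y)=(1-Y)\prod_{i=1}^n(1-\alpha_iY)(1-\alpha_i^{-1}Y),$$
so that $\prod_pP_{F,p}(p^{-s})^{-1}$ is the standard $L$-function of $F$. Write
\begin{equation}\label{e:theta}
\Theta(Y)=\frac{P(Y/p)}{P(Y)}=\frac{P_1(Y)}{P_2(Y)},
\end{equation}
where $P_1,P_2$ are coprime polynomials with constant term $1$. They have the same degree, which we denote by $r_p(F)$. If all $|\alpha_i|=1$, then $r_p(F)=2n+1$. For an Ikeda lift, $r_p(F)=3$.

Let $\Phi_F(q)$ be the eigenvalue of $\Gamma a(q)\Gamma$ on $F$, divided by the number of left cosets in this double coset. Then $\Phi_F$ is multiplicative, and $\Phi_F(p^j)$ is the value at $a(p^j)$ of the zonal spherical function on $Sp(2n,\Q_p)$ with parameters $\alpha_1,\dots,\alpha_n$.

\begin{lemma}\label{l:phi}
Let $F$ be an eigenform.
\begin{enumerate}
\item If $\gcd(b,q)=1$ and $G\in S_k$, then $\langle F|u(b/q),G\rangle=\Phi_F(q)\langle F,G\rangle$.
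\item $\Phi_F(q)\to0$ as $q\to\infty$.
\item $\Phi_F(p)\ne1$ for every prime $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $\langle F|g,G\rangle$ depends only on $\Gamma g\Gamma$. By the elementary divisor theorem in $SL(2)$ we have $u(b/q)\in\Gamma a(q)\Gamma$. Averaging over the left cosets gives (1).

Assertion (2) is a special case of the fact that Hecke operators, divided by their degrees, tend to zero on the functions of mean zero in $L^2(\Gamma\bs Sp(2n,\R))$ as the degree tends to infinity~\cite[Theorem 1.1]{cou}.

Suppose $\Phi_F(p)=1$. Then $\langle F|a(p),F\rangle=\langle F,F\rangle$, so $F|a(p)=F$. Conjugating $u(1)$ by powers of $a(p)$, we see that $F$ is fixed by $u(p^{-2j})$ for every $j$. Then every $\phi_m$ vanishes, a contradiction.
\end{proof}

\subsection{Multiplicative functions}
Two multiplicative functions are called \emph{equivalent} if they agree on $\N_Q$ for some $Q$. The following lemma is well known; compare~\cite{kmp}.

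\begin{lemma}\label{l:indep}
Let $g_1,\dots,g_L$ be pairwise inequivalent multiplicative functions, and let $Q\ge1$. For each $l$ there is a finitely supported function $x_l$ on $\N_Q$ such that $\sum_dx_l(d)g_{l'}(d)$ equals $1$ for $l'=l$ and $0$ otherwise. In particular, the restrictions of the $g_l$ to $\N_Q$ are linearly independent.
\end{lemma}
\begin{proof}
For each $l'\ne l$ choose a prime power $q_{l'}\in\N_Q$ with $g_l(q_{l'})\ne g_{l'}(q_{l'})$. By inequivalence we may take the $q_{l'}$ pairwise coprime. For multiplicative $g$, the product $\prod_{l'\ne l}(g(q_{l'})-g_{l'}(q_{l'}))$ expands as $\sum_dx(d)g(d)$ with $x$ independent of $g$. It vanishes for $g=g_{l'}$ with $l'\neq l$, and not for $g=g_l$.
\end{proof}

\section{The Rankin--Selberg integral along multiples}

\subsection{The Eisenstein series}
For $Z\in\H_n$ and a row vector $\xi=(\xi_1,\xi_2)\in\R^n\times\R^n$, put
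$$H_Z(\xi)=(\xi_1Z+\xi_2)(\Im Z)^{-1}\overline{(\xi_1Z+\xi_2)}^T.$$
This is a positive definite quadratic form of determinant one. It satisfies $H_{\gamma Z}(\xi)=H_Z(\xi\gamma)$ and $H_Z(\e)=h^{-1}$.

For $N\ge1$ let $\Gamma^{(N)}=\{\gamma\in\Gamma:\e\gamma\equiv\e\bmod N^2\}$. Since $\Gamma$ is transitive on primitive vectors, we have for $\Re w>n$
$$E_N(Z,w):=\sum_{\gamma\in\Gamma^J\bs\Gamma^{(N)}}h(\gamma Z)^w=\sum_{\substack{\xi\text{ primitive}\\ \xi\equiv\e\ (N^2)}}H_Z(\xi)^{-w}.$$
M\"obius inversion gives
\begin{equation}\label{e:epstein}
E_N(Z,w)=\sum_{b\in(\Z/N^2\Z)^\times}\Bigg(\sum_{\substack{d\ge1\\ bd\equiv1\ (N^2)}}\frac{\mu(d)}{d^{2w}}\Bigg)\Bigg(\sum_{\substack{\xi\ne0\\ \xi\equiv b\e\ (N^2)}}H_Z(\xi)^{-w}\Bigg).
\end{equation}
The second factor is an Epstein zeta function with a congruence condition. It is holomorphic apart from a simple pole at $w=n$, whose residue does not depend on $Z$. Away from that pole it has moderate growth in $Z$, locally uniformly in $w$. The first factor is a linear combination of the functions $L(2w,\chi)^{-1}$, with $\chi$ a Dirichlet character modulo $N^2$. These have no non-real poles in $\Re w<0$.

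Hence $E_N(Z,w)$ is meromorphic in $w$ and holomorphic for non-real $w$ with $\Re w<0$. Its residue at $w=n$ is a constant $R_N$. Summing $E_N(\gamma Z,w)$ over $\gamma\in\Gamma^{(N)}\bs\Gamma$ gives $E_1(Z,w)$, so
\begin{equation}\label{e:RN}
R_N=[\Gamma:\Gamma^{(N)}]^{-1}R_1,\qquad R_1>0.
\end{equation}

\subsection{The global integral}
For $F\in S_k$ and $N\ge1$ define
$$F_N=\frac1N\sum_{b\bmod N}F|u(b/N)=\sum_{N\mid m}\phi_m(\tau,z)e(m\omega),\qquad D_N(s,F)=\sum_{N\mid m}\frac{c_F(m)}{m^{s}}.$$

\begin{proposition}\label{p:rs}
The series $D_N(s,F)$ converges for $\Re s>1$ and has a meromorphic continuation to $\C$ that is holomorphic on $\Omega$. At $s=1$ it has at most a simple pole, with residue $\kappa\langle F_N,F_N\rangle$. The constant $\kappa>0$ depends only on $n$ and $k$.
\end{proposition}
\begin{proof}
Let $\gamma\in\Gamma^{(N)}$, $\e'=\e\gamma$ and $x\in N^{-1}\Z$. The element $u(x)\gamma^{-1}u(-x)\gamma$ acts by
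$$\xi\mapsto\xi+x(\xi,\e)\e-x(\xi,\e')\e'-x^2(\xi,\e)(\e,\e')\e'.$$
It is integral because $\e'\equiv\e\bmod N^2$. So each $F|u(b/N)$, and hence $F_N$, is a cusp form for $\Gamma^{(N)}$.

Put $w=s+n-1$. We unfold $E_N$, working on $\Gamma^{(N)}\bs Sp(2n,\R)$, and integrate over $\Re\omega$. This gives
\begin{align*}
[\Gamma:\Gamma^{(N)}]\,\langle F_NE_N(\cdot,w),F_N\rangle
&=C\sum_{N\mid m}\|\phi_m\|^2\int_0^\infty e^{-4\pi mh}h^{k-n-1+w}\,dh\\
&=C\,(4\pi)^{1-k-s}\,\Gamma(s+k-1)\,D_N(s,F),
\end{align*}
with $C>0$ independent of $N$ and $F$. For real $s>1$ all terms are non-negative, which justifies the unfolding and proves convergence. Since $F_N$ decays rapidly, the other assertions follow from~\eqref{e:epstein} and~\eqref{e:RN}.
\end{proof}

For $N=1$, the functional equation of the Epstein zeta function yields the following known result~\cite{ks,yam,krieg}. The function
$$D^*(s,F)=(2\pi)^{-2s}\Gamma(s+k-1)\Gamma(s+n-1)\zeta(2s+2n-2)D(s,F)$$
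satisfies
\begin{equation}\label{e:fe}
D^*(s,F)=D^*(2-n-s,F).
\end{equation}

\subsection{The residues}
For an eigenform $G$ define
$$\rho_G(N)=\frac1N\sum_{q\mid N}\varphi(q)\Phi_G(q),\qquad \delta_{G,p}(j)=\rho_G(p^j)-\rho_G(p^{j+1})\quad(j\ge0).$$
The function $\rho_G$ is multiplicative. For any $F\in S_k$, Lemma~\ref{l:phi}(1) gives
\begin{equation}\label{e:norm}
\langle F_N,F_N\rangle=\frac1N\sum_{b\bmod N}\langle F|u(b/N),F\rangle=\sum_{G\in\B}|\langle F,G\rangle|^2\rho_G(N).
\end{equation}

\begin{corollary}\label{c:res}
Let $F\in S_k$. Let $Q$ be square-free, let $d$ be a positive integer all of whose prime factors divide $Q$, and let $M\in\N_Q$. Then the series
$$\sum_{m\in\N_Q,\ M\mid m}c_F(dm)m^{-s}$$
converges for $\Re s>1$, is meromorphic on $\C$ and is holomorphic on $\Omega$. Its residue at $s=1$ is
$$\kappa\,d\sum_{G\in\B}|\langle F,G\rangle|^2\rho_G(M)\prod_{p\mid Q}\delta_{G,p}(v_p(d)).$$
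\end{corollary}
\begin{proof}
The series equals $d^s\sum_{b\mid Q}\mu(b)D_{bdM}(s,F)$. Apply Proposition~\ref{p:rs} and~\eqref{e:norm}.
\end{proof}

Taking $F=G$ and $Q=p$, we see that $\delta_{G,p}(j)\ge0$. By Lemma~\ref{l:phi}(2), $\rho_G(p^j)\to0$ as $j\to\infty$. Together with Lemma~\ref{l:phi}(3), this shows that
\begin{equation}\label{e:delta}
\sum_{j\ge0}\delta_{G,p}(j)=1,\qquad \delta_{G,p}(0)=(1-p^{-1})(1-\Phi_G(p))>0.
\end{equation}

\section{The evaluation of the local series}

\subsection{The candidate for the Euler factor}
In this section we fix an eigenform $F$ and a prime $p$, and we often omit them from the notation. Define
\begin{equation}\label{e:B}
B(X)=B_{F,p}(X)=\sum_{j\ge0}\frac{p^j\delta_{F,p}(j)}{\delta_{F,p}(0)}X^j.
\end{equation}
By~\eqref{e:delta}, this series converges for $|X|\le p^{-1}$ and determines all the numbers $\rho_F(p^j)$. We put
$$t=p^{-1},\qquad Y=t^{n-1}X.$$

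\begin{proposition}\label{p:local}
With $\Theta$ as in~\eqref{e:theta}, we have
$$B(X)=\frac{t^n}{(1-t^{2n})(1-\Phi(p))}\cdot\frac{(1-Y^2)\big((1-t^{n+1}Y)-(1-t^{-n}Y)\Theta(Y)\big)}{(1-X)\,Y\,(1-tY^2)}.$$
\end{proposition}

The proof rests on a generating series for the spherical function. Let $x$ run over the $2n$ numbers $\alpha_i^{\pm1}$, and put
$$\Pi(Y)=\prod_x\frac{1-txY}{1-xY},\qquad U(Y)=\frac{(1-tY)(1+Y)}{1-tY^2}\big(\Pi(Y)-t^n\big).$$
Note that $(1-tY)\Pi(Y)=(1-Y)\Theta(Y)$.

\begin{lemma}\label{l:gen}
The series $V(Y)=\sum_{j\ge0}\Phi(p^j)p^{nj}Y^j$ satisfies
$$(1-t^{2n})V(Y)=U(Y)+t^n(1-t^n).$$
\end{lemma}
\begin{proof}
The coefficients on both sides are Laurent polynomials in the $\alpha_i$, so we may treat the $\alpha_i$ as generic. We use Macdonald's formula~\cite{mac}, \cite[Theorem 4.2]{cas} and sum first over the stabilizer of $a(p)$ in the Weyl group. The Poincar\'e polynomials of the Weyl group and of this stabilizer have quotient $(1-t^{2n})/(1-t)$. We obtain, for $j\ge0$,
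$$\Phi(p^j)=\frac{1-t}{1-t^{2n}}\,p^{-nj}\sum_x\mathbf c(x)x^j,\qquad \mathbf c(x)=\frac{1-t/x}{1-1/x}\prod_{x'\ne x^{\pm1}}\frac{1-tx'/x}{1-x'/x}.$$
Therefore
\begin{equation}\label{e:pf}
(1-t^{2n})V(Y)=(1-t)\sum_x\frac{\mathbf c(x)}{1-xY}.
\end{equation}

We compare this with the partial fraction expansion of $U$. If $tY^2=1$, the two factors of $\Pi(Y)$ belonging to $x$ and $x^{-1}$ have product $Y^{-2}=t$. Hence $\Pi(Y)=t^n$ there, and $U$ is regular at these two points. At $Y=1/x$, the function $(1-xY)U(Y)$ takes the value
$$\frac{(1-t/x)(1+1/x)}{1-t/x^2}\cdot(1-t)\frac{1-t/x^2}{1-1/x^2}\prod_{x'\ne x^{\pm1}}\frac{1-tx'/x}{1-x'/x}=(1-t)\mathbf c(x).$$
Finally, $U(\infty)=t^{2n}-t^n$. So the right side of~\eqref{e:pf} equals $U(Y)-U(\infty)$, as asserted.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:local}]
From the definition of $\delta$,
$$p^j\delta(j)=(1-t)\Big(\sum_{i\le j}\varphi(p^i)\Phi(p^i)-p^j\Phi(p^{j+1})\Big).$$
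Taking differences in $j$, we find
\begin{align*}
(1-\Phi(p))(1-X)B(X)&=\sum_{j\ge0}p^j\big(\Phi(p^j)-\Phi(p^{j+1})\big)X^j\\
&=V(Y)-t^n\,\frac{V(Y)-1}{Y}.
\end{align*}
By Lemma~\ref{l:gen}, the last expression multiplied by $1-t^{2n}$ is
$$\frac{(Y-t^n)U(Y)+t^n(1-t^n)(1+Y)}{Y}.$$
Now insert the definition of $U$ and use the identity
$$(1-t^n)(1-tY^2)-(Y-t^n)(1-tY)=(1-Y)(1-t^{n+1}Y).$$
The result is
$$\frac{1+Y}{Y(1-tY^2)}\Big((Y-t^n)(1-tY)\Pi(Y)+t^n(1-Y)(1-t^{n+1}Y)\Big).$$
Since $(1-tY)\Pi=(1-Y)\Theta$, the proposition follows.
\end{proof}

\textbf{Remark.} For an Ikeda lift the formula reduces to $(1-Y^2)/((1-X)P_2(Y))$. With $X=p^{-s}$, this is the Euler factor of $D(s,F)$ given by~\eqref{e:kk}.

\begin{corollary}\label{c:satake}
The numbers $\rho_F(p^j)$, $j\ge0$, determine the polynomial $P_{F,p}$.
\end{corollary}
\begin{proof}
They determine the $\Phi(p^j)$, and hence $\Theta$ by Lemma~\ref{l:gen}. Moreover $P(Y)^{-1}=\prod_{j\ge0}\Theta(t^jY)$.
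\end{proof}

\subsection{The zeros}
From now on $B$ denotes the rational function in Proposition~\ref{p:local}.

\begin{proposition}\label{p:zeros}
Suppose that $r_p(F)\ge4$. Then there is a complex number $s_0$ such that
$$\Re s_0\le\tfrac12-n,\qquad B(p^{-s_0})=0,\qquad B(p^{-(2-n-s_0)})\ne0.$$
If $p$ is sufficiently large in terms of $F$, we also have $\Re s_0\ge-2n$.
\end{proposition}
\begin{proof}
Write $r=r_p(F)$ and
$$S(Y)=(1-t^{n+1}Y)P_2(Y)-(1-t^{-n}Y)P_1(Y),\qquad T(Y)=\frac{S(Y)}{Y(1-tY^2)}.$$
We regard $B$ as a function of $Y$. Up to a non-zero constant it equals
\begin{equation}\label{e:BT}
\frac{(1-Y^2)\,T(Y)}{(1-t^{1-n}Y)\,P_2(Y)}.
\end{equation}
Since $P_1$ and $P_2$ are coprime, the only possible common zero of $S$ and $P_2$ is $t^n$. Consequently:
\begin{enumerate}
\item[(a)] a zero of $T$ other than $t^n$ and $t^{n-1}$ is a zero of $B$;
\item[(b)] a zero of $B$ other than $\pm1$ is a zero of $T$.
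\end{enumerate}

Next we show that $S$ is self-reciprocal. From $P(1/Y)=-Y^{-2n-1}P(Y)$ we get $\Theta(p/Y)=t^{2n+1}/\Theta(Y)$. Hence there is a constant $\beta\ne0$ with
$$Y^rP_2(p/Y)=\beta P_1(Y),\qquad Y^rP_1(p/Y)=\beta t^{2n+1}P_2(Y).$$
It follows that
$$Y^{r+1}S(p/Y)=\beta\big((Y-t^n)P_1(Y)-(t^{2n+1}Y-t^n)P_2(Y)\big)=\beta t^nS(Y).$$
Because $B(0)=1$, the polynomial $S$ has a simple zero at $0$. By the symmetry just proved, it has degree exactly $r$, and its $r-1$ non-zero roots are permuted, with multiplicities, by $Y\mapsto p/Y$. This involution fixes the two roots of $1-tY^2$. Since $r-1\ge3$, the set of zeros of $T$ in $\C^\times$ is non-empty and stable under $Y\mapsto p/Y$.

Let $Y_0$ be a zero of $T$ of largest absolute value. Then $|Y_0|\ge p^{1/2}$, and $Y_0$ is a zero of $B$ by (a). Choose $s_0$ with $Y_0=p^{1-n-s_0}$; thus $\Re s_0\le\frac12-n$. The point $2-n-s_0$ corresponds to $Y=t^n/Y_0$. Every zero of $T$ has absolute value at least $p/|Y_0|$, so $t^n/Y_0$ is not a zero of $T$. By (b) it is not a zero of $B$.

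For large $p$ we have $\delta(0)>\frac12$, by~\eqref{e:delta} and Lemma~\ref{l:phi}(2). Then~\eqref{e:B} shows that $|B-1|<1$ for $|X|\le t$, that is, for $|Y|\le t^n$. By (a), $T$ has no zero with $|Y|<t^n$. Therefore $p/|Y_0|\ge t^n$, which means that $\Re s_0\ge-2n$.
\end{proof}

\section{The case of a single Euler factor}

\subsection{The result}
In this section and the next, the weight $k$ is arbitrary.

\begin{theorem}\label{t:one}
Let $F\in S_k$ be an eigenform. If $D(s,F)$ has an Euler factor at $p$, then $r_p(F)\le3$.
\end{theorem}

We use the following elementary fact.

\begin{lemma}\label{l:ap}
Let $A(s)=\sum_{m\in\N_p}c(m)m^{-s}$ converge absolutely at $s_1$. If $A(s_1-2\pi i\nu/\log p)=0$ for all but finitely many $\nu\in\Z$, then $c(m)=0$ for all $m\in\N_p$.
\end{lemma}
\begin{proof}
The numbers $\theta_m=\log m/\log p$ with $m\in\N_p$ are distinct modulo $1$. By dominated convergence,
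\[c(m)m^{-s_1}=\lim_{K\to\infty}\frac1K\sum_{\nu=1}^Ke(-\nu\theta_m)A(s_1-2\pi i\nu/\log p)=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}]
We may normalize $F$ and choose $\B$ so that $F\in\B$. Put
$$A(s)=\sum_{m\in\N_p}c_F(m)m^{-s}.$$
By Corollary~\ref{c:res}, $A$ is holomorphic on $\Omega$ and has residue $\kappa\delta_{F,p}(0)>0$ at $s=1$. In particular $c_F$ does not vanish identically on $\N_p$. So the hypothesis can be written as
$$c_F(p^jm)=a(j)c_F(m)\qquad(j\ge0,\ m\in\N_p).$$
Multiply by $m^{-s}$, sum over $m\in\N_p$ and take residues at $s=1$. Corollary~\ref{c:res} gives $p^j\delta_{F,p}(j)=a(j)\delta_{F,p}(0)$. Hence
\begin{equation}\label{e:factor}
D(s,F)=B_{F,p}(p^{-s})A(s),
\end{equation}
first for $\Re s>1$ and then everywhere by continuation.

Suppose that $r_p(F)\ge4$. Take $s_0$ as in Proposition~\ref{p:zeros}, and put $s_\nu'=s_0+2\pi i\nu/\log p$. For all but at most one $\nu\in\Z$ we have $s_\nu'\in\Omega$, and then $D(s_\nu',F)=0$ by~\eqref{e:factor}. The gamma and zeta factors in $D^*$ are finite at $s_\nu'$. They are finite and non-zero at $2-n-s_\nu'$, whose real part is at least $\frac32$. So~\eqref{e:fe} gives $D(2-n-s_\nu',F)=0$.

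Since $B_{F,p}(p^{-(2-n-s_0)})\ne0$, equation~\eqref{e:factor} now shows that $A(2-n-s_\nu')=0$. By Lemma~\ref{l:ap}, $c_F$ vanishes on $\N_p$. This is a contradiction.
\end{proof}

\section{The case of a sum of Euler products}

\subsection{The result}
For $F\in S_k$, let $\B(F)$ be the set of $G\in\B$ with $\langle F,G\rangle\ne0$.

\begin{theorem}\label{t:sum}
Let $0\neq F\in S_k$, and suppose that $D(s,F)$ is a linear combination of $L$ Euler products.
\begin{enumerate}
\item The functions $\rho_G$ with $G\in\B(F)$ fall into at most $L$ equivalence classes.
\item For each $G\in\B(F)$ we have $r_p(G)\le3$ for all but finitely many $p$.
\end{enumerate}
\end{theorem}

We first show that the local series $B_{G,p}$ occur among the local factors of the given Euler products.

\begin{lemma}\label{l:match}
Suppose that $c_F$ is a linear combination of multiplicative functions $g_1,\dots,g_L$. Then there is a square-free $Q$ such that, for each $G\in\B(F)$, some $g_l$ has the following properties.
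\begin{enumerate}
\item For every $p\nmid Q$ we have $\sum_{j\ge0}g_l(p^j)X^j=B_{G,p}(X)$.
\item For every square-free multiple $Q'$ of $Q$, the series $\sum_{m\in\N_{Q'}}g_l(m)m^{-s}$ converges absolutely for $\Re s>1$, is meromorphic on $\C$ and is holomorphic on $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a square-free $Q_0$ such that equivalent functions among the $g_l$ agree on $\N_{Q_0}$, and likewise for the $\rho_G$ with $G\in\B(F)$. After collecting terms and renumbering, we have
$$c_F=\sum_l\gamma_lg_l\quad\text{on }\N_{Q_0},$$
where the $g_l$ that occur are pairwise inequivalent and the $\gamma_l$ are non-zero. Partition $\B(F)$ into sets $\B_1,\dots,\B_I$ according to the equivalence class of $\rho_G$. For $G\in\B_i$, the restriction of $\rho_G$ to $\N_{Q_0}$ and the functions $\delta_{G,p}$ with $p\nmid Q_0$ depend only on $i$. We denote them by $\rho_i$ and $\delta_{i,p}$.

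Let $x_l$ be the functions on $\N_{Q_0}$ given by Lemma~\ref{l:indep}. Let $Q$ be the product of the primes that divide $Q_0$ or an element of the support of some $x_l$. For $m\in\N_Q$, multiplicativity gives
\begin{equation}\label{e:extract}
\gamma_lg_l(m)=\sum_dx_l(d)c_F(dm).
\end{equation}
By Corollary~\ref{c:res}, each of these $g_l$ has property (2).

Define
$$y_{l,i}=\kappa\sum_dx_l(d)\,d\sum_{G\in\B_i}|\langle F,G\rangle|^2\prod_{q\mid Q}\delta_{G,q}(v_q(d)),$$
where $q$ runs over primes. Let $M\in\N_Q$. By~\eqref{e:extract} and Corollary~\ref{c:res}, the series $\gamma_l\sum_{m\in\N_Q,\,M\mid m}g_l(m)m^{-s}$ has residue $\sum_iy_{l,i}\rho_i(M)$ at $s=1$. Sum this over $l$ and compare with Corollary~\ref{c:res} for $d=1$. Since the $\rho_i$ are linearly independent on $\N_Q$, we obtain
\begin{equation}\label{e:positive}
\sum_ly_{l,i}=\kappa\sum_{G\in\B_i}|\langle F,G\rangle|^2\prod_{q\mid Q}\delta_{G,q}(0)>0.
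\end{equation}
So for each $i$ there is an $l$ with $y_{l,i}\ne0$.

Now let $p\nmid Q$, $j\ge0$ and $M\in\N_{Qp}$. We use~\eqref{e:extract} again, and apply Corollary~\ref{c:res} with $Qp$ and $dp^j$ in place of $Q$ and $d$. This shows that
$$\operatorname*{Res}_{s=1}\ \gamma_l\sum_{m\in\N_{Qp},\ M\mid m}g_l(p^jm)m^{-s}=\sum_iy_{l,i}\,p^j\delta_{i,p}(j)\rho_i(M).$$
The left side is $g_l(p^j)$ times its value for $j=0$. Therefore
$$\sum_iy_{l,i}\big(p^j\delta_{i,p}(j)-g_l(p^j)\delta_{i,p}(0)\big)\rho_i(M)=0\qquad(M\in\N_{Qp}).$$
By Lemma~\ref{l:indep}, each coefficient vanishes. If $y_{l,i}\ne0$, we get $g_l(p^j)=p^j\delta_{i,p}(j)/\delta_{i,p}(0)$. This is property (1) for all $G\in\B_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sum}]
The series $B_{G,p}$ determines the numbers $\rho_G(p^j)$. So if Lemma~\ref{l:match} attaches the same $g_l$ to $G$ and $G'$, then $\rho_G$ and $\rho_{G'}$ are equivalent. This proves (1).

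For (2), fix $G\in\B(F)$ and take $g_l$ as in the lemma. Put
$$A(s)=\sum_{m\in\N_Q}g_l(m)m^{-s},\qquad A_p(s)=\sum_{m\in\N_{Qp}}g_l(m)m^{-s}\quad(p\nmid Q).$$
These functions are meromorphic on $\C$ and holomorphic on $\Omega$, and
$$A(s)=B_{G,p}(p^{-s})A_p(s).$$
Since $g_l(1)=1$, the function $A$ is not identically zero. It therefore has only finitely many zeros in the compact rectangle
$$-2n\le\Re s\le\tfrac12-n,\qquad 1\le\Im s\le2,$$
which is contained in $\Omega$.

Suppose that $p$ is large and $r_p(G)\ge4$. By Proposition~\ref{p:zeros}, $B_{G,p}(p^{-s})$ vanishes on a progression $s_0+2\pi i\Z/\log p$ with $-2n\le\Re s_0\le\frac12-n$. At least $(\log p)/2\pi-1$ of these points lie in the rectangle, and each of them is a zero of $A$. Hence $p$ is bounded.
\end{proof}

\section{Standard parameters and the main theorems}\label{s:global}

\subsection{The standard parameter of an eigenform}
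We recall the consequences of Arthur's classification~\cite{art} that we need; see~\cite[\S6.4 and \S8.5]{cl}. Let $k\ge n+1$ and let $F\in S_k$ be an eigenform.

\begin{enumerate}
\item[(I)] There are self-dual cuspidal automorphic representations $\pi_i$ of $PGL(n_i)$ over $\Q$, unramified at every finite prime, and integers $d_i\ge1$, such that $\sum n_id_i=2n+1$ and
$$P_{F,p}(Y)=\prod_i\prod_\beta\prod_{j=0}^{d_i-1}\big(1-\beta p^{(d_i-1)/2-j}Y\big)$$
for every $p$. Here $\beta$ runs over the $n_i$ Satake parameters of $\pi_{i,p}$. Likewise, let $\lambda$ run over the $n_i$ eigenvalues of the infinitesimal character of $\pi_{i,\infty}$. Then the numbers $\lambda+\frac{d_i-1}2-j$, for all $i$, $\lambda$ and $0\le j<d_i$, are exactly
\begin{equation}\label{e:weights}
0,\ \pm(k-1),\ \dots,\ \pm(k-n).
\end{equation}
One calls $\bigoplus\pi_i[d_i]$ the standard parameter of $F$.

\item[(II)] An eigenform in $S_k$ with the same polynomials $P_{F,p}$ for all but finitely many $p$ is a multiple of $F$. This follows from~\cite[Corollary 8.5.4]{cl} and the strong multiplicity one theorem of~\cite{js}.

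\item[(III)] If $n$ is even and the standard parameter is $\pi[n]\oplus1[1]$ with $\pi$ on $PGL(2)$, then $\varepsilon(\frac12,\pi)=(-1)^{n/2}$. This is a special case of the multiplicity formula~\cite[Theorem 8.5.2]{cl}.
\end{enumerate}

\begin{proposition}\label{p:ikeda}
Let $k\ge n+2$ and let $F\in S_k$ be an eigenform. If $r_p(F)\le3$ for one prime $p$, then $F$ is an Ikeda lift.
\end{proposition}
\begin{proof}
By (I),
$$\Theta(Y)=\prod_i\prod_\beta\frac{1-\beta p^{-(d_i+1)/2}Y}{1-\beta p^{(d_i-1)/2}Y}.$$
The bound $p^{-1/2}<|\beta|<p^{1/2}$ of Jacquet and Shalika~\cite{js} shows that the reciprocal roots of the numerator have absolute value less than $p^{-1/2}$. Those of the denominator have absolute value greater than $p^{-1/2}$. So nothing cancels, and $\sum n_i=r_p(F)\le3$.

Suppose that $n_i$ is odd. By self-duality, $0$ is one of the numbers $\lambda$ for $\pi_i$. The list~\eqref{e:weights} consists of integers, contains $0$ once, and does not contain $\pm1$. It follows that $d_i=1$, and that at most one $n_i$ is odd. Since $\sum n_id_i=2n+1$, exactly one $n_i$ is odd. As $2n+1\ge5$ and $\sum n_i\le3$, the parameter must be $\pi[n]\oplus1[1]$ with $\pi$ on $PGL(2)$.

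By~\eqref{e:weights}, $\pi_\infty$ has infinitesimal character $\pm(k-\frac{n+1}2)$. Hence $\pi$ is generated by a normalized eigenform $f$ of weight $2k-n$ for $SL(2,\Z)$. In particular $n$ is even, and $\varepsilon(\frac12,\pi)=(-1)^{k-n/2}$. By (III), $k$ is even. So the Ikeda lift of $f$ exists in $S_k$, and it has standard parameter $\pi[n]\oplus1[1]$ by~\cite{ikeda}. By (II), $F$ is a multiple of it.
\end{proof}

\subsection{Proofs of the main theorems}
Corollary~\ref{c:satake} and (II) show that, for $k\ge n+1$,
\begin{equation}\label{e:ineq}
\text{the functions $\rho_G$, $G\in\B$, are pairwise inequivalent.}
\end{equation}

\begin{proof}[Proof of Theorem A]
Combine Theorem~\ref{t:one} with Proposition~\ref{p:ikeda}.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem~\ref{t:sum}(1) and~\eqref{e:ineq}, the set $\B(F)$ has at most $L$ elements. By Theorem~\ref{t:sum}(2) and Proposition~\ref{p:ikeda}, each of them is an Ikeda lift. The last assertion follows from the case $L=1$ and~\eqref{e:kk}.
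\end{proof}

\begin{proof}[Proof of Theorem C]
For every $N$, the series $D_N(s,F)$ and $D_N(s,\widetilde F)$ have the same residue at $s=1$. By Proposition~\ref{p:rs} and~\eqref{e:norm},
$$\sum_{G\in\B}\big(|\langle F,G\rangle|^2-|\langle\widetilde F,G\rangle|^2\big)\rho_G=0.$$
By~\eqref{e:ineq} and Lemma~\ref{l:indep}, all the coefficients vanish. Finally, (II) shows that every eigenform is a multiple of an element of $\B$.
\end{proof}

\section{Further questions}
Our method leaves three natural cases open.
\begin{enumerate}
\item Kohnen and Skoruppa also consider the mixed series $\sum\langle\phi_m,\psi_m\rangle m^{-s}$ attached to two forms. For orthogonal eigenforms all the residues used above vanish, so we obtain no information. Can the mixed series of two such forms, neither of them a lift, be a non-zero linear combination of Euler products?
\item For $k\le n+1$, Theorems~\ref{t:one} and~\ref{t:sum} still hold, but the proof of Proposition~\ref{p:ikeda} no longer excludes other parameters with $\sum n_i=3$, such as $\pi[d]\oplus1[d']$ with $d'>1$. Is $D(s,F)$ a finite linear combination of Euler products for every eigenform with such a parameter?
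\item Does an Euler factor at one prime force $F$ into the span of the Ikeda lifts when $F$ is not assumed to be an eigenform?
\end{enumerate}

\end{document}
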